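\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LD}{\mathcal{L}}
\newcommand{\eps}{\epsilon}
\newcommand{\hb}{\overline{h}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\curl}{curl}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\begin{document}
\title{Oblique Magnetic Fields in the Lawrence--Doniach Model:\\
a Short Proof by Averaging over Circles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alama, Bronsard and Sandier found the leading-order energy and induced field of Floquet-periodic minimizers of the Lawrence--Doniach functional in an oblique applied field of size $|\ln\eps|$, when the layer spacing is $s=\eps^\alpha$, $0<\alpha<1$. We give a short, self-contained proof of their theorem. The lower bound uses no vortex balls. We average the squared circulation of the current over all translates of a circle, bound it below by flux quantization, and integrate over the radius with Parseval's identity. Small horizontal circles give the energy of the vortex cores in the layers, and large circles of arbitrary orientation give the energy of the flux lines. The upper bound comes from one explicit planar profile, shifted from layer to layer. The argument also covers almost minimizers and gives strong convergence of the induced field.

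\bigskip
\noindent{\bf Keywords:} Superconductivity, layered materials, vortices, flux quantization, Fourier series.

\medskip
\noindent{\bf MSC subject classification:} 35Q56, 35J50, 82D55
\end{abstract}

\section{Introduction}

The model of Lawrence and Doniach \cite{LD} describes a layered superconductor as a stack of Ginzburg--Landau planes joined by Josephson coupling. A flux line in such a material has two core sizes. Between the planes its core is as wide as the spacing $s$, while in each plane that it crosses it creates a vortex with a much smaller core, of size $\eps$. Alama, Bronsard and Sandier \cite{ABS} showed how these two costs determine the response to an oblique applied field, and deduced that fields of small inclination produce flux lines locked parallel to the layers. Our purpose is to give a simpler proof of their main theorem.

We work in their setting. Write $x=(x',z)\in\RR^2\times\RR$, and let a prime denote the horizontal part of a vector. Fix independent horizontal vectors $\vec v_1,\vec v_2$, spanning a parallelogram $P$, and let $\vec v_3=Le_3$. The period cell is $\Omega=P\times(0,L)$. The layers lie at heights $z_n=ns$, where $s=L/N$ and $N$ is a positive integer. A configuration consists of order parameters $u_n:\RR^2\to\CC$, $n\in\ZZ$, and a vector potential $A:\RR^3\to\RR^3$. With $h=\nabla\times A$ and $A_n'=A'(\cdot,z_n)$, its energy is
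\begin{align*}
\LD(u_n,A)={}&s\sum_{n=1}^N\int_P\Big[\frac12|(\nabla'-iA'_n)u_n|^2+\frac{(1-|u_n|^2)^2}{4\eps^2}\Big]dx'\\
&+s\sum_{n=1}^N\int_P\frac1{2\lambda^2s^2}\Big|u_n-u_{n-1}e^{i\int_{z_{n-1}}^{z_n}A_3\,dz}\Big|^2dx'
+\frac12\int_\Omega|h-h_{ex}|^2 .
\end{align*}

\begin{defn}\label{floq}
Set $u(x',z_n)=u_n(x')$. The pair $(u_n,A)$ belongs to $\HH$ if $u_n\in H^1_{loc}(\RR^2)$, $A\in H^1_{loc}(\RR^3)$, and for each $\vec v\in\{\vec v_1,\vec v_2,\vec v_3\}$ there is a real $\omega\in H^2_{loc}(\RR^3)$ such that
\begin{equation}\label{floquet}
u(\cdot+\vec v)=u\,e^{i\omega}\ \text{ on the layers},\qquad A(\cdot+\vec v)=A+\nabla\omega\ \text{ in }\RR^3.
\end{equation}
\end{defn}

We fix $\lambda>0$, $\alpha\in(0,1)$ and $H_{ex}\in\RR^3$, and let $N\to\infty$ with
\begin{equation}\label{regime}
s=\eps^\alpha,\qquad h_{ex}=H_{ex}\,\ell,\qquad \ell:=|\ln\eps| .
\end{equation}
For $H\in\RR^3$ let $\|H\|_g=(\lambda^{-2}|H'|^2+H_3^2)^{1/2}$, and define
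\[
T(H)=(1-\alpha)|H_3|+\alpha\|H\|_g,\qquad F(H)=\tfrac12\big(T(H)+|H-H_{ex}|^2\big).
\]
The function $F$ is strictly convex and coercive, so it has a unique minimizer $H_*$.

\begin{thm}\label{main}
Assume \eqref{regime}. Let $(u_{n,\eps},A_\eps)$ minimize $\LD$ over $\HH$, or more generally have energy $\inf_\HH\LD+o(\ell^2)$. Then, as $\eps\to0$,
\[
\frac{\nabla\times A_\eps}{\ell}\to H_*\ \text{ strongly in }L^2(\Omega),\qquad
\frac{\LD(u_{n,\eps},A_\eps)}{|\Omega|\,\ell^2}\to F(H_*).
\]
\end{thm}

This is the main theorem of \cite{ABS}, where it is stated for minimizers and with weak convergence. We know of no other proof of it. The later papers \cite{BP,Peng} treat bounded samples, but with the applied field perpendicular to the layers.

The lower bound in \cite{ABS} applies the ball construction of Jerrard \cite{Je} and Sandier \cite{Sa}, in the form given in \cite{SS}, twice. It is first adapted to the layers of moderate energy. Cylinders around the resulting balls are then removed, and the construction is repeated for a comparison functional on selected oblique slices of the perforated domain, following \cite{ABS2}. The upper bound modifies a construction from \cite{ABS2}, and relies on \cite{ABS3} for horizontal fields.

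Our lower bound never locates a vortex. Take a circle of radius $r$ with unit normal $\nu$. The circulation $X_r$ of the current around it, plus the magnetic flux through it, is close to $2\pi d$ for an integer $d$. When the center ranges over $\Omega$, periodicity fixes the mean of $2\pi d$ at $\pi r^2\,\hb\cdot\nu$, where $\hb$ is the mean of $h$. Since $d^2\ge|d|$, the mean of $X_r^2$ is at least about $2\pi^2r^2|\hb\cdot\nu|$. Integration against $r^{-3}dr$ produces a logarithm, and Parseval's identity bounds the same integral by the kinetic energy, with the sharp constant. Horizontal circles with $\eps\ll r<s$ give the first term of $T$, and tilted circles with $s\ll r\ll1$ give the second. The two terms add because they use complementary frequencies of the current.

Several ingredients have earlier sources. The integration over radii is a planar Fourier form of the Fefferman--de la Llave decomposition of the Coulomb kernel \cite{FL,HS}. Similar averages over discs occur in discrepancy theory \cite{Be}, and \cite{HL} relates Coulomb energy to charge fluctuations. A scale-by-scale decomposition of a kernel underlies the logarithmic lower bounds for dislocations in \cite{CGM}. The inequality $d^2\ge|d|$ and estimates like Lemma~\ref{loop} are basic to \cite{Je,Sa}. From \cite{ABS1,ABS} we take the linear interpolation between layers, and from \cite{ABS} the shape of the test configuration, a tilted lattice whose vortices are made round below the scale $s$. What we add is the averaging inequality of Proposition~\ref{circles} and the splitting by frequency. No result of these papers is used in the proof.

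Section~2 contains a change of scale and two lemmas about circles. The upper bound is proved in Section~3, and the lower bound and Theorem~\ref{main} in Section~4. Section~5, which is not part of the proof, recalls the geometric description of $H_*$.

\section{Preliminary results}

``Periodic'' refers to $\vec v_1,\vec v_2,\vec v_3$ unless another lattice is named. For periodic $f$ we write $\av f$ for the mean over $\Omega$, $\|f\|_p=\av{|f|^p}^{1/p}$, and $f=\sum_\xi\hat f(\xi)e^{i\xi\cdot x}$, so that $\|f\|_2^2=\sum|\hat f(\xi)|^2$. Constants $C$ do not depend on $\eps$, which is always assumed small. Let $\hb=\av h$, and define $E=E(u_n,A)$ by
\begin{equation}\label{split}
|\Omega|^{-1}\LD(u_n,A)=E+\tfrac12\|h-h_{ex}\|_2^2 .
\end{equation}

Our upper and lower bounds concern only $E$, and in them $\lambda$ can be scaled away. Replace $z$ by $\lambda z$ and $A_3$ by $A_3/\lambda$. Then $s$ and $L$ are multiplied by $\lambda$, the field becomes $(h'/\lambda,h_3)$, whose Euclidean length is $\|h\|_g$, and $E$ becomes the same functional with $\lambda=1$. Thus in proving Proposition~\ref{upper} and Theorem~\ref{lower} we may assume
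\begin{equation}\label{norm}
\lambda=1,\qquad \ln(s/\eps)=(1-\alpha)\ell+O(1),\qquad \ln(1/s)=\alpha\ell+O(1).
\end{equation}

The first lemma expresses flux quantization on one circle. It allows the order parameter to vanish.

\begin{lem}\label{loop}
Let $\Gamma$ be a circle of radius $r\ge\sigma>0$, let $w\in H^1(\Gamma;\CC)$ with $|w|\le1$, and let $a\in L^2(\Gamma;\RR)$. Set $Dw=\dot w-iaw$, where the dot is the arclength derivative. Then, with $C$ universal,
\[
\dist\Big(\int_\Gamma\big[\Im(\overline wDw)+a\big],\,2\pi\ZZ\Big)\le C\int_\Gamma\Big[\sigma|Dw|^2+\frac{(1-|w|^2)^2}{\sigma}\Big].
\]
\end{lem}

\begin{proof}
Let $\rho=|w|$ and let $I$ be the integral on the right, so that $I\ge2\int_\Gamma(1-\rho^2)|Dw|$. If $\rho\ge\frac12$ on $\Gamma$, write $w=\rho e^{i\varphi}$ locally. Then
\[
\Im(\overline wDw)+a=\dot\varphi-(1-\rho^2)(\dot\varphi-a),\qquad|\dot\varphi-a|\le2|Dw| ,
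\]
and $\int_\Gamma\dot\varphi\in2\pi\ZZ$, so the distance is at most $I$. Otherwise, either $\rho\le\frac34$ on all of $\Gamma$, and $I\ge2\pi(7/16)^2$, or $\rho$ crosses the interval $[\frac12,\frac34]$, and $|\dot\rho|\le|Dw|$ gives $I\ge7/32$. In these two cases it suffices to note that the distance is at most $\pi$.
\end{proof}

Next, write the Fourier transform of the unit disc in $\RR^2$ as $\int_{|y|<1}e^{i\zeta\cdot y}dy=f(|\zeta|)$, and set
\[
m(t)=\frac1{2\pi^2}\int_0^tf(\tau)^2\,\tau\,d\tau .
\]
Plancherel's theorem gives $2\pi\int_0^\infty f^2\tau\,d\tau=(2\pi)^2\pi$. Hence \emph{$m$ increases from $0$ to $1$}, and this is all we need to know about it. For a unit vector $\nu$, let $\Delta_r(x)$ be the oriented disc with center $x$, radius $r$ and normal $\nu$. Let $e_{\nu,\xi}=\nu\times\xi/|\nu\times\xi|$, with $e_{\nu,\xi}=0$ if $\nu\times\xi=0$.

\begin{lem}\label{parseval}
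Let $J\in L^2_{loc}(\RR^3;\RR^3)$ be periodic, and let $X_r(x)=\oint_{\partial\Delta_r(x)}J$ be its circulation. Then $\av{X_r}=0$, and $\int_{r_0}^{r_1}\|X_r\|_2^2\,r^{-3}dr=2\pi^2S_\nu(J;r_0,r_1)$, where
\[
S_\nu(J;r_0,r_1):=\sum_\xi|e_{\nu,\xi}\cdot\hat J(\xi)|^2\,\big[m(r_1|\nu\times\xi|)-m(r_0|\nu\times\xi|)\big].
\]
\end{lem}

\begin{proof}
The map $J\mapsto X_r$ is convolution with a finite vector measure. Stokes' theorem, applied to each Fourier mode, gives
\[
\hat X_r(\xi)=i\,(\nu\times\xi)\cdot\hat J(\xi)\;r^2f(r|\nu\times\xi|).
\]
This vanishes at $\xi=0$. Now use Parseval's identity and substitute $\tau=r|\nu\times\xi|$.
\end{proof}

\section{Upper bound}

\begin{prop}\label{upper}
Let $H\in\RR^3$ with $H_3\ne0$. There are configurations in $\HH$ whose fields $h$ are constant and satisfy $h/\ell\to H$ and
\[
2E\le\ell\,T(h)+C\ell .
\]
\end{prop}

We assume \eqref{norm}. We may also assume $H_3>0$, since $(u_n,A)\mapsto(\overline u_n,-A)$ preserves $E$.

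\begin{proof}[Step 1, the lattice]\renewcommand{\qedsymbol}{}
Choose integers $k\to\infty$ so that $B:=2\pi k^2/|P|$ satisfies $B/\ell\to H_3$. Let $\Lambda=k^{-1}(\ZZ\vec v_1+\ZZ\vec v_2)\subset\RR^2$, and let $Q$ be its cell centered at $0$, so that $|Q|=2\pi/B$. Choose $\beta\in L^{-1}\Lambda$ with $\beta\to H'/H_3$.

Let $G$ be periodic under $k\Lambda$, with $\Delta G=2\pi\sum_{p\in k\Lambda}\delta_p-2\pi/|P|$. This function does not depend on $k$, and $G-\ln|y|$ is smooth on the closure of $kQ$. Put $\mu(y)=k(\nabla^\perp G)(ky)$ and $a(y)=(0,By_1)$. With $\theta$ the polar angle,
\[
|\mu-\nabla\theta|\le Ck\ \text{ in }Q,\qquad\curl(\mu+a)=2\pi\sum_{p\in\Lambda}\delta_p .
\]
Hence $\mu+a=\nabla\phi$ locally, with $e^{i\phi}$ single-valued on $\RR^2\setminus\Lambda$. Since $\mu$ is $\Lambda$-periodic and $a$ is linear, for each $p\in\Lambda$ we have $e^{i\phi(\cdot+p)}=e^{i\phi}e^{i\omega_p}$, where $\omega_p$ is affine and $\nabla\omega_p=a(p)$.
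\end{proof}

\begin{proof}[Step 2, the profile]\renewcommand{\qedsymbol}{}
Let $M=(I+\beta\otimes\beta)^{-1/2}$, and let $\psi(y)=\theta(My)-\theta(y)$ be the angle from $y$ to $My$. As $y\cdot My>0$, this is a single-valued smooth function on $\RR^2\setminus\{0\}$, homogeneous of degree $0$. Let $R=c/k$, with $c>0$ fixed so that $\{|y|\le2R\}\subset Q$. Take a radial cutoff $0\le\eta\le1$ that equals $1$ for $2s\le|y|\le R$, vanishes for $|y|\le s$ and for $|y|\ge2R$, and satisfies $|\nabla\eta|\le C/|y|$. Let $\rho=\min(1,|y|/\eps)$. Extend $\rho$ and $\eta\psi$ from $Q$ by $\Lambda$-periodicity, and set
\[
w=\rho\,e^{i(\phi+\eta\psi)},\qquad Dw=(\nabla-ia)w .
\]
Then $w(\cdot+p)=we^{i\omega_p}$ for $p\in\Lambda$, and $|Dw|\le C/\max(|y|,\eps)$ in $Q$. Moreover,
\begin{align*}
|Dw|^2&=|y|^{-2}+O(k/|y|)&&\text{for }\eps<|y|<s,\\
|Dw|^2+|\beta\cdot Dw|^2&=|My|^{-2}+O(k/|y|)&&\text{for }2s<|y|<R .
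\end{align*}
For the second line, note that $|\zeta|^2+(\beta\cdot\zeta)^2=|M^{-1}\zeta|^2$ and $\nabla(\theta+\psi)=M(\nabla\theta)(My)$. The error terms have bounded integral over $Q$, and the rest of $Q$ contributes $O(1)$, as does the potential term. Finally, the integral of $|My|^{-2}$ over the unit circle is twice the area of the ellipse $\{|My|<1\}$, namely $2\pi\sqrt{1+|\beta|^2}$. Therefore
\begin{multline}\label{profile}
\int_Q\Big[|Dw|^2+\frac{(1-|w|^2)^2}{2\eps^2}\Big]+\int_{Q\cap\{|y|>2s\}}|\beta\cdot Dw|^2\\
\le2\pi\ln\frac s\eps+2\pi\sqrt{1+|\beta|^2}\,\ln\frac1s+C .
\end{multline}
\end{proof}

\begin{proof}[Step 3, conclusion]
Let $y(x)=x'-z\beta$, and define
\[
u_n(x')=w(x'-z_n\beta),\qquad A(x)=\big(a(y(x)),\,-\beta\cdot a(y(x))\big).
\]
The linear map $y$ sends $\vec v_1,\vec v_2,\vec v_3$ into $\Lambda$, so \eqref{floquet} holds with $\omega=\omega_{y(\vec v)}\circ y$. The field is $h=B(\beta,1)$, and $h/\ell\to H$. At $y=x'-z_n\beta$, the modulus in the coupling term is the $\Lambda$-periodic function
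\[
\chi(y)=\Big|w(y)-w(y+s\beta)\,e^{-i\int_0^s\beta\cdot a(y+\tau\beta)d\tau}\Big|\le\int_0^s|\beta\cdot Dw(y+\tau\beta)|\,d\tau .
\]
Where $\dist(y,\Lambda)\le(2+|\beta|)s$ we use $\chi\le2$ instead. For all other $y$ the segment $[y,y+s\beta]$ stays at distance more than $2s$ from $\Lambda$. By Cauchy--Schwarz and periodicity,
\[
s^{-2}\int_Q\chi^2\le C+\int_{Q\cap\{|y|>2s\}}|\beta\cdot Dw|^2 .
\]
All layers carry the same energy, so \eqref{profile} and $|Q|=2\pi/B$ give
\[
2E\le h_3\ln(s/\eps)+|h|\ln(1/s)+CB\le\ell\,T(h)+C\ell .\qedhere
\]
\end{proof}

\section{Lower bound}

\begin{thm}\label{lower}
Let $(u_n,A)\in\HH$ satisfy $E+\|h\|_2^2\le C_0\ell^2$. Then
\[
2E\ge\ell\,T(\hb)-C\ell\ln\ell,
\]
where $C$ depends only on $C_0$, $\alpha$ and $\lambda$.
\end{thm}

\subsection{Averaging over circles}

In the next statement $D=\nabla-iA$, and $\Pi$ is the orthogonal projection onto $\nu^\perp$.

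\begin{prop}\label{circles}
Let $|\nu|=1$ and $0<\sigma\le r_0<r_1\le1$. Let $A,J\in L^2_{loc}(\RR^3;\RR^3)$, and let $w:\RR^3\to\CC$ satisfy $|w|\le1$ and $\Pi\nabla w\in L^2_{loc}$. Suppose that $J$, $h=\nabla\times A$, $|w|$, $|\Pi Dw|$ and $\Im(\overline w\,\Pi Dw)$ are periodic, and that
\begin{gather*}
\|J\|_2+\|h\|_2+\|\Pi Dw\|_2+\sigma^{-1}\big\|1-|w|^2\big\|_2\le K,\\
\|\Pi J-\Im(\overline w\,\Pi Dw)\|_1\le\sigma K^2 .
\end{gather*}
Then, with $C$ universal,
\[
|\hb\cdot\nu|\,\ln\frac{r_1}{r_0}\le S_\nu(J;r_0,r_1)+CK^2\Big(\frac\sigma{r_0}+r_1\Big).
\]
\end{prop}

\begin{proof}
Fix $r\in[r_0,r_1]$. By mollification and Fubini's theorem, for almost every $x$ the restriction of $w$ to $\partial\Delta_r(x)$ is in $H^1$, its derivative is the tangential component of $\Pi\nabla w$, and
\[
\Phi(x):=\oint_{\partial\Delta_r(x)}A=\int_{\Delta_r(x)}h\cdot\nu .
\]
Let $X_r$ be as in Lemma~\ref{parseval}, and put $Y=X_r+\Phi$ and $\delta=\dist(Y,2\pi\ZZ)$. These functions are periodic, and
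\[
\av Y=\pi r^2\,\hb\cdot\nu,\qquad\|X_r\|_2\le2\pi rK,\qquad\|\Phi\|_2\le\pi r^2K .
\]
By Lemma~\ref{loop},
\[
\delta(x)\le C\int_{\partial\Delta_r(x)}\Big[\sigma|\Pi Dw|^2+\frac{(1-|w|^2)^2}\sigma+|\Pi J-\Im(\overline w\,\Pi Dw)|\Big].
\]
Averaging over $x$ gives $\av\delta\le CK^2\sigma r$.

Every real $Y$ satisfies $Y^2\ge2\pi(|Y|-\dist(Y,2\pi\ZZ))$. This is clear if $|Y|\le\pi$ or $|Y|\ge2\pi$, and in between it reads $(|Y|-2\pi)^2\ge0$. Consequently
\[
\|X_r\|_2^2\ge\av{Y^2}-CK^2r^3\ge2\pi^2r^2\,|\hb\cdot\nu|-CK^2(\sigma r+r^3).
\]
Integrate against $r^{-3}dr$ over $(r_0,r_1)$ and apply Lemma~\ref{parseval}.
\end{proof}

\subsection{Horizontal circles}

We begin the proof of Theorem~\ref{lower}, assuming \eqref{norm}. Two reductions are convenient.

First, the retraction $u\mapsto u/\max(1,|u|)$ is $1$-Lipschitz and commutes with rotations. It preserves $\HH$ and increases no term of $E$, so we may assume $|u_n|\le1$.

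Second, let $\gamma(x)=\int_0^zA_3(x',\tau)\,d\tau$, and replace $(u_n,A)$ by $(u_ne^{-i\gamma(\cdot,z_n)},A-\nabla\gamma)$. This changes neither $E$ nor $h$, and makes $A_3=0$. We still have $u_n\in H^1_{loc}$, while now $A\in L^2_{loc}$ with $\partial_zA'=(h_2,-h_1)$. In particular the traces $A_n'$ are defined, and for $z_n\le z\le z_{n+1}$,
\begin{equation}\label{trace}
|A'-A_n'|^2,\ |A'-A_{n+1}'|^2\ \le\ s\int_{z_n}^{z_{n+1}}|h|^2\,dz .
\end{equation}
The relations \eqref{floquet} hold with new functions $\omega\in H^1_{loc}$, which are independent of $z$ because $A_3=0$.

Let $j_n=\Im\big(\overline u_n(\nabla'-iA'_n)u_n\big)$. Define functions on $\RR^3$ by setting, for $z_n\le z<z_{n+1}$,
\[
U=u_n,\quad V=u_{n+1},\quad j=j_n,\quad j^+=j_{n+1},\quad t=(z-z_n)/s .
\]
The functions $U$, $V$ and $\Psi:=(1-t)U+tV$ are all multiplied by $e^{i\omega}$ under translation by a period, so their gauge-invariant quantities are periodic. Write $D'=\nabla'-iA'$ and $q(w)=\Im(\overline wD'w)$. The definition of $E$ gives
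\begin{equation}\label{budget}
\|j\|_2^2+s^{-2}\|V-U\|_2^2\le2E\le C\ell^2,\qquad\big\|1-|U|^2\big\|_2\le C\eps\ell ,
\end{equation}
and, together with \eqref{trace},
\begin{equation}\label{UV}
\|D'U\|_2+\|D'V\|_2\le C\ell,\qquad\|q(U)-j\|_2+\|q(V)-j^+\|_2\le Cs\ell .
\end{equation}

Apply Proposition~\ref{circles} with
\[
\nu=e_3,\quad w=U,\quad J=(q(U),0),\quad\sigma=\eps,\quad r_0=\eps\ell,\quad r_1=s,\quad K=C\ell .
\]
Here $|\nu\times\xi|=|\xi'|$, so $S_\nu\le\sum m(s|\xi'|)\,|\hat J(\xi)|^2$. By \eqref{UV}, replacing $q(U)$ by $j$ changes this sum by at most $Cs\ell^2$. Thus
\begin{equation}\label{small}
|\hb_3|\,\ln\frac s{\eps\ell}\le\sum_\xi m(s|\xi'|)\,|\hat\jmath(\xi)|^2+C\ell .
\end{equation}

\subsection{Tilted circles}

The interpolant $\Psi$ belongs to $H^1_{loc}(\RR^3)$, and
\[
D\Psi=\Big((1-t)D'U+tD'V,\ \frac{V-U}s\Big),\qquad0\le1-|\Psi|^2\le1-|U|^2+2|V-U| .
\]
Hence $\|D\Psi\|_2+s^{-1}\|1-|\Psi|^2\|_2\le C\ell$. In place of the current of $\Psi$ we use
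\[
J=\big((1-t)j+tj^+,\ \Im(\overline\Psi\,\partial_z\Psi)\big).
\]
Since $q$ is a quadratic form and $t$ does not depend on $x'$,
\[
q(\Psi)=(1-t)q(U)+tq(V)-t(1-t)q(V-U).
\]
We have $\|q(V-U)\|_1\le\|V-U\|_2\|D'(V-U)\|_2\le Cs\ell^2$, so \eqref{UV} yields
\[
\|J-\Im(\overline\Psi D\Psi)\|_1\le Cs\ell^2 .
\]
The advantage of $J$ is that $J'(x)=s^{-1}\int_0^sj(x+\tau e_3)\,d\tau$. Therefore
\begin{equation}\label{Jhat}
|\hat J'(\xi)|\le|\hat\jmath(\xi)|\ \text{ for all }\xi,\qquad\|J_3\|_2\le s^{-1}\|V-U\|_2 ,
\end{equation}
and in particular $\|J\|_2\le C\ell$.

For each unit vector $\nu$, Proposition~\ref{circles} with $w=\Psi$, $\sigma=s$, $r_0=s\ell$, $r_1=1/\ell$ and $K=C\ell$ now gives
\[
|\hb\cdot\nu|\,\ln\frac1{s\ell^2}\le\sum_\xi|e_{\nu,\xi}\cdot\hat J(\xi)|^2\,\big[1-m(s\ell|\nu\times\xi|)\big]+C\ell .
\]
Average this over $\nu$, uniformly on the sphere. The mean of $|\hb\cdot\nu|$ is $\frac12|\hb|$. For fixed $\xi\ne0$ the vector $e_{\nu,\xi}$ is uniformly distributed on the unit circle of $\xi^\perp$, so the mean of $|e_{\nu,\xi}\cdot\hat J(\xi)|^2$ is at most $\frac12|\hat J(\xi)|^2$. Since $m$ is increasing, the bracket is at most $1-m(s|\xi'|)$ unless $|\nu\times\xi|<|\xi|/\ell$. These exceptional $\nu$ have probability $1-\sqrt{1-\ell^{-2}}\le\ell^{-2}$, and contribute at most $\ell^{-2}\|J\|_2^2\le C$ in total. We obtain
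\begin{equation}\label{large}
|\hb|\,\ln\frac1{s\ell^2}\le\sum_\xi\big[1-m(s|\xi'|)\big]\,|\hat J(\xi)|^2+C\ell .
\end{equation}

The weights in \eqref{small} and \eqref{large} sum to one. Adding the two inequalities and using \eqref{Jhat} and \eqref{budget},
\[
|\hb_3|\,\ln\frac s{\eps\ell}+|\hb|\,\ln\frac1{s\ell^2}\le\|j\|_2^2+\|J_3\|_2^2+C\ell\le2E+C\ell .
\]
By \eqref{norm} and $|\hb|\le C\ell$, the left side is at least $\ell\,T(\hb)-C\ell\ln\ell$. This proves Theorem~\ref{lower}.\qed

\subsection{Finishing the proof of Theorem~\ref{main}}

We return to the original coordinates. Let $\mathcal E_\eps=\LD(u_{n,\eps},A_\eps)/(|\Omega|\ell^2)$ and $H_\eps=\nabla\times A_\eps/\ell$. Proposition~\ref{upper} and \eqref{split} give $\limsup\mathcal E_\eps\le F(H)$ whenever $H_3\ne0$. Such $H$ are dense and $F$ is continuous, so
\[
\limsup_{\eps\to0}\mathcal E_\eps\le F(H_*).
\]
In particular Theorem~\ref{lower} applies. Since $F-\frac12|\cdot|^2$ is convex and $H_*$ minimizes $F$, we have $F(H)\ge F(H_*)+\frac12|H-H_*|^2$ for all $H$. Hence
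\begin{align*}
\mathcal E_\eps&\ge F(\av{H_\eps})+\tfrac12\|H_\eps-\av{H_\eps}\|_2^2-C\ell^{-1}\ln\ell\\
&\ge F(H_*)+\tfrac12\|H_\eps-H_*\|_2^2-C\ell^{-1}\ln\ell .
\end{align*}
It follows that $\mathcal E_\eps\to F(H_*)$ and $H_\eps\to H_*$ in $L^2(\Omega)$.\qed

\section{Minimizers of the limit energy}

For completeness we recover the description of $H_*$ given in \cite[Section~5]{ABS}. The function $\frac12T$ is the support function of the sum of a segment and an ellipsoid,
\[
\mathcal K=\Big\{\tau e_3:|\tau|\le\frac{1-\alpha}2\Big\}+\Big\{Z:\lambda^2|Z'|^2+Z_3^2\le\frac{\alpha^2}4\Big\}.
\]
Let $Z_*$ be the point of $\mathcal K$ nearest to $H_{ex}$, and let $H_0=H_{ex}-Z_*$. Then $Z_*$ maximizes $Z\cdot H_0$ over $\mathcal K$. Thus $F(H)\ge Z_*\cdot H+\frac12|H-H_{ex}|^2$ for all $H$, with equality at $H_0$, where the right side is smallest. Hence $H_*=H_{ex}-Z_*$. In particular $H_*=0$ exactly when $H_{ex}\in\mathcal K$, and $H_*$ is horizontal whenever $|H_{ex}\cdot e_3|\le\frac{1-\alpha}2$. The latter is the flux lock-in found in \cite{ABS}.

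\end{document}
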